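\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amssymb}

\newtheorem{thm}{THEOREM}
\newtheorem{prop}{PROPOSITION}
\newtheorem{lem}{LEMMA}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\x}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\boldsymbol\sigma}
\newcommand{\cell}{\mathcal C}
\newcommand{\rhs}{\varrho^{\rm HS}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf On the maximal ionization of atoms\\ in hyperstrong magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the number $N_c$ of electrons that a nucleus of charge $Z$ can bind in a homogeneous magnetic field $B$, with the Pauli operator as kinetic energy. In strong fields the previous upper bounds are of order $Z\ln^2(B/Z^3)$. We prove $N_c\leq C(Z+\ln\ln B)$, and we show that the coefficient of $Z$ can be taken arbitrarily close to $2$ once $B/Z^3$ is large. This coefficient is optimal: $N_c/Z\to2$ as $Z\to\infty$ and $B/Z^3\to\infty$, provided $\ln\ln B=o(Z)$. For ions whose ionization energy is at least a fixed multiple of $\ln^2(B/Z^3)$ the bound is uniform in $B$. The same results hold for bosons, with $B/Z^2$ in place of $B/Z^3$.
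\end{abstract}

\section{Introduction and main results}

Consider $N$ identical particles of spin $\frac12$, attracted by a fixed nucleus of charge $Z\geq1$ and placed in the magnetic field $\B=(0,0,B)$, $B\geq0$. With $\A=\frac12\B\times\x$ and the Pauli operator $H_\A=[\sig\cdot(-i\nabla+\A)]^2$, their Hamiltonian is
\begin{equation}\label{ham}
H_{N,Z,B}=\sum_{i=1}^N\Big(H_\A^{(i)}-\frac Z{|\x_i|}\Big)+\sum_{i<j}\frac1{|\x_i-\x_j|}.
\end{equation}
We let it act on either the antisymmetric or the symmetric subspace of $\bigotimes^NL^2(\R^3;\C^2)$. The ground state energy $E(N,Z,B)$ is non-increasing in $N$, so the ionization energy
\[
\Delta=E(N-1,Z,B)-E(N,Z,B)
\]
is non-negative. As in \cite{S}, $N_c$ denotes the largest $N$ for which $E(N,Z,B)$ is an eigenvalue, and $\widetilde N_c$ the largest $N$ with $\Delta>0$. If $\Delta>0$ the energy is an eigenvalue, so $\widetilde N_c\leq N_c$. We measure the field strength by
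\[
\eta=B/Z^3\ \text{ for fermions},\qquad \eta=B/Z^2\ \text{ for bosons}.
\]

For $B=0$ one has Lieb's bound $N_c<2Z+1$ \cite{L} and, for fermions, asymptotic neutrality \cite{LSST,SSS}; a recent preprint \cite{O} claims $\widetilde N_c\leq Z+C$. Strong fields change the picture. Lieb, Solovej and Yngvason \cite{LSY} showed for fermions that $\liminf\widetilde N_c/Z\geq2$ in the hyperstrong limit $Z\to\infty$, $\eta\to\infty$. In the other direction, after work of Brummelhuis and Ruskai on a one-dimensional model \cite{BR}, Seiringer \cite[Theorems 2 and 3]{S} proved bounds which imply, for both statistics,
\begin{equation}\label{old}
N_c\leq CZ\big(1+\ln^2(1+\eta)\big).
\end{equation}
Nam \cite{N} improved the constants and obtained $\limsup N_c/Z\leq1.22$ for fermions when $\eta\to0$; for the semiclassical range see also \cite{I}. For large $\eta$ his bound has the same order as (\ref{old}), and we know of no better one. The existence of a bound linear in $Z$ is posed as an open problem in \cite{BR,BD}.

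Our first result replaces the factor $\ln^2\eta$ by an additive double logarithm. All three theorems hold for fermions and for bosons.

\begin{thm}[Upper bound on $N_c$]\label{T1}
There is a constant $C$ such that, for all $Z\geq1$ and $B\geq0$,
\[
N_c\leq C\big(Z+\ln\ln(3+\eta)\big).
\]
\end{thm}

Thus $N_c\leq CZ$ for all fields up to $B=\exp(\exp Z)$. For large $\eta$ we also find the best coefficient of $Z$.

\begin{thm}[Sharp coefficient]\label{T2}
For every $\eps>0$ there is a constant $C_\eps$ with the following property. If $Z\geq1$, $\eta\geq C_\eps$ and $E(N,Z,B)$ is an eigenvalue, then
\begin{equation}\label{main}
N\leq(2+\eps)Z+C_\eps\ln\Big(2+\frac{Z^2\ln^2\eta}{Z^2+\Delta}\Big).
\end{equation}
In particular, after enlarging $C_\eps$, we have $N_c\leq(2+\eps)Z+C_\eps\ln\ln\eta$.
\end{thm}

\begin{thm}[Maximal ionization in the hyperstrong limit]\label{T3}
If $Z\to\infty$, $\eta\to\infty$ and $(\ln\ln B)/Z\to0$, then
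\[
\lim\frac{N_c}Z=\lim\frac{\widetilde N_c}Z=2.
\]
\end{thm}

It is suggested in \cite{S} that $N_c<2Z+1$ might remain true for large $Z$. (It fails for two electrons and small $Z$ \cite{BD}.) Theorem \ref{T3} confirms this to leading order, in the regime where it would be saturated. We do not prove the statement one would most like to have, namely $N_c\leq2Z+o(Z)$ uniformly in $B$. Two things are missing: we cannot remove the double logarithm, and for bounded $\eta$ we do not obtain the coefficient $2$. However, (\ref{main}) shows that for large $\eta$ any violation must come from extremely weakly bound ions. However large $B$ is, the condition $\Delta\geq e^{-o(Z)}\ln^2\eta$ forces $N\leq2Z+o(Z)$ as $Z,\eta\to\infty$.

The proof starts from Lieb's multiplier method \cite{L}, with a weight that is quadratic near the nucleus as in \cite{N}. We also let the weight depend logarithmically on the distance from the axis. This costs almost nothing, because the ground state is very close to the lowest Landau band. We then use the repulsion cell by cell, in the manner of the local exclusion estimates of \cite{LS}. This is done in Section \ref{s2} and already gives $N_c\leq CZ\ln\ln\eta$. Section \ref{s3} contains a stability version of the hyperstrong energy asymptotics of \cite{LSY}. In Section \ref{s4} we use it to show that the core of the atom repels all other particles, an idea familiar from \cite{LSST,SSS}, and we prove the theorems. Section \ref{s5} gives an application to the high field limit at fixed $Z$.

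\section{Lieb's strategy in a strong field}\label{s2}

From now on lengths are measured in units of $1/Z$ and energies in units of $Z^2$. The Hamiltonian for $n$ particles becomes
\[
H_n=\sum_{i=1}^n\Big(H_\A^{(i)}-\frac1{|\x_i|}\Big)+\frac1Z\sum_{i<j}\frac1{|\x_i-\x_j|},
\]
with field strength $b=B/Z^2\geq\eta$. Its ground state energy is called $E_n$. We assume that $\eta$ exceeds a large universal constant, and put
\[
\ell=\ln\eta,\qquad a=\eta^{-1/2},\qquad \gamma=10^{-5},\qquad r_0=\eta^{-\gamma}.
\]
The letters $C$ and $c$ denote positive universal constants, which may change from line to line.

Write $\x=(x^\perp,z)$, $r=|x^\perp|$ and $p=-i\partial_z$. Then $H_\A=p^2+Q^2$, where $Q$ is the transverse part of $\sig\cdot(-i\nabla+\A)$. Let $\Pi$ be the projection onto $\ker Q$, the lowest Landau band, and let $\Pi^\perp=1-\Pi$. We have $Q^2\geq2b\,\Pi^\perp$. The projection $\Pi$ selects one spin direction, does not act on $z$, and has an integral kernel in $x^\perp$ equal to $b/2\pi$ on the diagonal.

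\subsection{Preliminary estimates}

We shall use the following one-dimensional relative of Dyson's lemma \cite{D} several times.

\begin{lem}[Moving a potential]\label{move}
Let $I$ be an interval of length $h$, let $0<\eps<1$, and let $\mu_1,\mu_2$ be finite positive measures on $I$ with $\mu_1(I)\leq(1-\eps)\mu_2(I)$. Then, for $u\in H^1(I)$,
\[
\int|u|^2d\mu_1\leq\int|u|^2d\mu_2+\frac{h\,\mu_1(I)}\eps\int_I|u'|^2 .
\]
\end{lem}

\begin{proof}
For $z,z'\in I$ we have $|u(z)|^2\leq(1-\eps)^{-1}|u(z')|^2+\eps^{-1}h\int_I|u'|^2$. Integrate against $d\mu_1(z)\,d\mu_2(z')/\mu_2(I)$.
\end{proof}

Splitting the line at $|z|=1$ and using $\|u\|_\infty^2\leq\|u\|\,\|u'\|$, one also finds
\begin{equation}\label{oned}
(\rho^2+z^2)^{-1/2}\leq\tfrac14p^2+C\big(1+\ln_+(1/\rho)\big)^2\qquad(\rho>0).
\end{equation}
The statistics affect the lower bounds only through (\ref{old}) and the next lemma.

\begin{lem}[The Coulomb singularity]\label{sing}
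Let $V(\x)=|\x|^{-1}-(|\x|^2+a^2)^{-1/2}$. For $4b^{-1/2}\leq\eps\leq1$,
\[
\sum_{i=1}^nV(\x_i)\leq\eps\sum_{i=1}^nH_\A^{(i)}+\frac{C(n+Z)}\eps .
\]
\end{lem}

\begin{proof}
We use $V\leq2\Pi V\Pi+2\Pi^\perp V\Pi^\perp$. On the range of $\Pi^\perp$ we have $H_\A\geq2b$, and so $(-i\nabla+\A)^2\leq H_\A+b\leq\frac32H_\A$. The diamagnetic and Hardy inequalities give $\Pi^\perp|\x|^{-2}\Pi^\perp\leq6H_\A\Pi^\perp$. By Schwarz's inequality,
\begin{equation}\label{high}
\Pi^\perp|\x|^{-1}\Pi^\perp\leq\sqrt{3/b}\;H_\A\Pi^\perp .
\end{equation}
Hence $2\Pi^\perp V\Pi^\perp\leq\eps H_\A\Pi^\perp$.

For fixed $x^\perp$ let $G(x^\perp)\geq0$ be the negative part of the operator $\eps p^2-2V(x^\perp,\cdot)$ on $L^2(\R)$. The negative eigenvalues of $p^2-W$, $W\geq0$, satisfy $\sum_j|e_j|^{1/2}\leq\frac12\int W$ \cite{HLT}. Since $\int V\,dz=\ln(1+a^2/r^2)$, we get $\operatorname{Tr}G(x^\perp)\leq\eps^{-1}\ln^2(1+a^2/r^2)$. Now $\Pi(\eps H_\A-2V)\Pi\geq-\Pi G\Pi$, and
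\[
\operatorname{Tr}\Pi G\Pi=\frac b{2\pi}\int\operatorname{Tr}G(x^\perp)\,dx^\perp\leq\frac{Cba^2}\eps .
\]
For fermions $\sum_i(\Pi G\Pi)^{(i)}$ is at most this trace, and $ba^2=Z$. For bosons it is at most $n$ times the trace, and $ba^2=1$.
\end{proof}

Let $\Psi$ be a normalized ground state of $H_N$, and let $\langle\cdot\rangle$ denote expectation in $\Psi$. We may assume $N\geq2Z+1$, since otherwise the upper bounds are trivial. Put
\[
\omega=E_{N-1}-E_N=\Delta/Z^2,\qquad\Lambda=\ln\Big(2+\frac{\ell^2}{1+\omega}\Big).
\]
When applied to $\Psi$, the operators $p$, $Q$, $\Pi$ and all weights refer to the last particle. We have
\[
H_N=H_{N-1}+p^2+Q^2+U,\qquad U=-\frac1{|\x_N|}+\frac1Z\sum_{j<N}\frac1{|\x_N-\x_j|}.
\]
Operators acting on the last particle preserve the symmetry in the other variables. On all functions that occur below we therefore have $H_{N-1}-E_N\geq\omega\geq0$.

\begin{lem}[Kinetic energy]\label{kin}
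$\|p\Psi\|^2+\langle|\x_N|^{-1}\rangle\leq C\ell^2$ and $\|Q\Psi\|\leq\eta^{-1/5}$.
\end{lem}

\begin{proof}
Lemma \ref{sing} and (\ref{oned}) give $\sum_i|\x_i|^{-1}\leq\frac12\sum_iH_\A^{(i)}+CN\ell^2$. Since $E_N\leq0$, we also have $\sum_i\langle H_\A^{(i)}\rangle\leq\sum_i\langle|\x_i|^{-1}\rangle$. This proves the first bound.

For the second we use $\langle\Pi^\perp\Psi|(H_N-E_N)\Psi\rangle=0$. The only term of $H_N$ that does not commute with $\Pi$ is $U$. Dropping the positive diagonal terms and using (\ref{high}), we obtain
\[
\tfrac12\|Q\Psi\|^2\leq\|\Pi^\perp\Psi\|\,\|U\Pi\Psi\|\leq(2b)^{-1/2}\|Q\Psi\|\,\|U\Pi\Psi\| .
\]
A one-particle function $f$ in the range of $\Pi$ satisfies
\[
|f(\x)|^2\leq\frac b{2\pi}F(z),\qquad F(z)=\int|f|^2dx^\perp\leq\|f\|\,\|pf\| .
\]
Fix $\x'\in\R^3$. Use the first inequality on the ball $|\x-\x'|\leq b^{-1/2}$, and use $|\x-\x'|^{-2}\leq\min\{b,|z-z'|^{-2}\}$ outside it. This gives
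\[
\int\frac{|f(\x)|^2}{|\x-\x'|^2}\,d\x\leq6b^{1/2}\|f\|\,\|pf\| .
\]
Hence $\|U\Pi\Psi\|\leq C(1+N/Z)b^{1/4}\ell^{1/2}$. By (\ref{old}) we have $N/Z\leq C\ell^2$, and so $\|Q\Psi\|\leq C\ell^{5/2}b^{-1/4}\leq\eta^{-1/5}$.
\end{proof}

Let $\varphi\geq0$ be a bounded Lipschitz function of $\x_N$. Then $\re\langle Q\varphi\Psi|Q\Psi\rangle\geq-\|\nabla^\perp\varphi\|_\infty\|Q\Psi\|$. The identity $\re\langle\varphi\Psi|(H_N-E_N)\Psi\rangle=0$ therefore yields
\begin{equation}\label{lieb}
\big\langle\varphi\,(H_{N-1}-E_N+U)\big\rangle+\re\langle p\varphi\Psi|p\Psi\rangle\leq\eta^{-1/5}\|\nabla^\perp\varphi\|_\infty .
\end{equation}
The right side is negligible even for weights that vary transversally on the very short scale $r_0$.

\subsection{Counting particles in cells}

Our main weight is
\begin{equation}\label{weight}
\varphi(\x)=\frac{|\x|^2}{1+|\x|}+\alpha(r)^2,\qquad
\alpha(r)=\frac1{1+\ln_+\big(1/\max\{r,r_0\}\big)} .
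\end{equation}
For $r_0\leq r\leq1$, the length $\alpha(r)$ is roughly the extension along the field of a particle bound at distance $r$ from the axis. We claim that
\begin{equation}\label{star}
\omega\langle\varphi\rangle+\int\varphi(\x_N)\Big(|p\Psi|^2+\frac1Z\sum_{j<N}\frac{|\Psi|^2}{|\x_N-\x_j|}\Big)\leq C .
\end{equation}
To see this, apply (\ref{lieb}) to $\varphi_T=\min\{\varphi,T\}$ with $T\geq1$. The right side is at most $1$, because $|\nabla^\perp\varphi_T|\leq3/r_0$. From $|\partial_z\varphi_T|^2\leq4\varphi_T$ we get
\[
\re\langle p\varphi_T\Psi|p\Psi\rangle\geq\tfrac34\int\varphi_T|p\Psi|^2-4 .
\]
For the attraction we use $\varphi_T/|\x|\leq1+\alpha^2/|\x|$. Where $r\leq r_0$ we have $\alpha\leq1/(\gamma\ell)$, so this region contributes at most $C$ by Lemma \ref{kin}. Where $r>r_0$, inequality (\ref{oned}) gives $\alpha^2/|\x|\leq\frac14\alpha^2p^2+C$, and $\alpha^2\leq\varphi_T$. Letting $T\to\infty$ proves (\ref{star}).

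A \emph{cell} is a set $\cell=D\times I$, where $D\subset\R^2$ has diameter at most $d$ and $I$ is an interval of length $h$. Its \emph{capacity} is
\[
\kappa(\cell)=1+\frac Z{h\ln(1+h/d)} .
\]

\begin{lem}[Particles in cells]\label{cells}
Let $\delta>0$, and consider finitely many disjoint cells, on each of which $h^2\leq\delta^2\varphi$. The expected number of particles in their union is at most
\[
C\delta^2N+\sum_{\cell:\ \omega h^2<1}\kappa(\cell).
\]
\end{lem}

\begin{proof}
On a cell with $\omega h^2\geq1$ we have $1\leq\delta^2\omega\varphi$. By (\ref{star}), $\x_N$ lies in such a cell with probability at most $C\delta^2$.

Call a cell crowded if it contains at least $\kappa(\cell)$ particles. Fix $x_N^\perp\in D$ and $\x_1,\dots,\x_{N-1}$, and suppose that at least $\kappa(\cell)-1$ of the latter lie in $\cell$. Each of these satisfies
\[
\int_I\frac{dz_N}{|\x_N-\x_j|}\geq\arsinh(h/d)\geq\ln(1+h/d).
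\]
So the measure $d\mu_2=Z^{-1}\sum_{j<N}|\x_N-\x_j|^{-1}dz_N$ on $I$ has mass at least $1/h$. Lemma \ref{move} with $d\mu_1=dz_N/(2h^2)$ and $\eps=\frac12$ gives
\[
\int_I|\Psi|^2dz_N\leq2h^2\int_I\Big(|p\Psi|^2+\frac1Z\sum_{j<N}\frac{|\Psi|^2}{|\x_N-\x_j|}\Big)dz_N .
\]
Now use $h^2\leq\delta^2\varphi$, integrate over the remaining variables and sum over the cells. By (\ref{star}), $\x_N$ lies in a crowded cell with probability at most $C\delta^2$.

By symmetry, the two kinds of cells considered so far contain at most $C\delta^2N$ particles on average. Every other cell contains fewer than $\kappa(\cell)$.
\end{proof}

\begin{prop}[A first bound]\label{first}
$N\leq CZ\Lambda$. In particular $N\leq Z\ell^{1/2}$ for large $\eta$.
\end{prop}

\begin{proof}
Let $m$ be the least integer with $2^m\geq\ell$. For $0\leq k\leq m$ put
\[
d_k=e^{1-2^k},\qquad\Omega_k=\{|z|\leq2^{-k},\ r\leq d_k\},
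\]
and let $\Omega_{m+1}=\emptyset$. On $\Omega_k\setminus\Omega_{k+1}$ we have $\varphi\geq4^{-k}/8$. Indeed, for $k<m$ either $|z|>2^{-k-1}$, or $r>d_{k+1}$ and then $\alpha\geq2^{-k-1}$. For $k=m$ we use $\alpha\geq1/\ell$.

Let $q$ be a positive integer, and cut $\Omega_k\setminus\Omega_{k+1}$ into $4q$ slices of thickness $h=2^{-k}/(2q)$. Up to a null set each slice is a cell with $d=2d_k$, whose base is a disc or an annulus. These cells satisfy the hypothesis of Lemma \ref{cells} with $\delta^2=2/q^2$. Fix $q$ so that $C\delta^2\leq\frac12$ there.

The numbers $h\ln(1+h/2d_k)$ are positive and tend to $1/(2q)$ as $k\to\infty$. So all capacities are at most $CZ$. The number of $k\in\{0,\dots,m\}$ with $\omega h^2<1$ is at most $C\Lambda$. Hence $\Omega_0$ contains at most $N/2+CZ\Lambda$ particles on average.

Let $n_{\rm out}$ be the number of particles outside $\Omega_0$. There $\varphi\geq|\x|/2$. As in \cite{L}, symmetrization and the triangle inequality give
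\[
\sum_{i\neq j}\frac{\varphi(\x_i)}{|\x_i-\x_j|}\geq\tfrac14n_{\rm out}(n_{\rm out}-1).
\]
By (\ref{star}) the left side has expectation at most $CNZ$, and so $\langle n_{\rm out}\rangle\leq1+C\sqrt{NZ}$. Altogether $N\leq N/2+CZ\Lambda+1+C\sqrt{NZ}$, which proves the claim.
\end{proof}

\section{Energy bounds}\label{s3}

The hyperstrong theory of \cite{LSY} (see \cite{BS} for bosons) has the absolute minimizer
\[
\rhs(y)=\frac2{(|y|+2)^2},\qquad y=\ell z .
\]
It satisfies
\[
\frac12\int(\rhs)^2=\frac16,\qquad\lambda_K:=\int_{-K}^K\rhs=\frac{2K}{K+2}.
\]
We need a lower bound on $H_n$ that penalizes deviations from this density and allows $n/Z$ to be unbounded. Let $\nu_{K,s}$ be the number of particles in the cylinder $\{|z|\leq K/\ell,\ r\leq\eta^{-s}\}$.

\begin{prop}[The core of the atom]\label{core}\hfill
\begin{enumerate}
\item[(a)] If $n\geq\lfloor2Z\rfloor$, then $E_n\leq-\big(\frac16-o(1)\big)Z\ell^2$ as $Z,\eta\to\infty$.
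\item[(b)] Let $K$ be a positive integer, $0<s<\frac12$ and $\zeta>0$. There is a $\theta>0$ such that, for all sufficiently large $Z$ and $\eta$ and all $n\leq Z\ell^{1/2}$,
\[
H_n\geq-\tfrac16Z\ell^2+\theta\ell^2\big(|\nu_{K,s}-\lambda_KZ|-\zeta Z\big).
\]
\end{enumerate}
\end{prop}

Together, (a) and (b) give, for $2Z\leq n\leq Z\ell^{1/2}$ and large $Z$ and $\eta$,
\begin{equation}\label{stab}
H_n-E_n\geq\theta\ell^2\big(|\nu_{K,s}-\lambda_KZ|-2\zeta Z\big).
\end{equation}

\subsection{The upper bound}

Part (a) is known \cite{LSY,BS}; here is a short proof. It suffices to take $n=\lfloor2Z\rfloor$. Let $u(y)=1/(|y|+2)$ and $f(z)=\ell^{1/2}u(\ell z)$. Let $\phi_m$ be the lowest Landau orbital of angular momentum $m$, so that $\int r^2|\phi_m|^2=2(m+1)/b$. For fermions take the Slater determinant of $\phi_0f,\dots,\phi_{n-1}f$, and for bosons the $n$-th tensor power of $\phi_0f$.

In both cases the one-particle probability density is $\varrho(x^\perp)f(z)^2$, with $\varrho\leq C\eta$ and $\int r^2\varrho\leq C/\eta$. By Jensen's inequality the transverse average of $1/|\x|$ is at least $(C/\eta+z^2)^{-1/2}$. The repulsion is bounded by its direct term, in which the transverse average of $1/|\x-\x'|$ is at most $\min\{C\eta^{1/2},|z-z'|^{-1}\}$.

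Each of these two kernels has integral $\ell(1+o(1))$ over $[-\ell^{-3/2},\ell^{-3/2}]$ and is at most $\ell^{3/2}$ elsewhere. Therefore
\[
E_n\leq n\ell^2\Big(\int u'^2-u(0)^2+\int u^4+o(1)\Big)=n\ell^2\Big(\frac1{12}-\frac14+\frac1{12}+o(1)\Big),
\]
which is (a).

\subsection{The lower bound}

Let $\eps$ be the reciprocal of a large integer. Put $h=\eps^2$ and $R=h/\ell$. In this proof $o(Z)$ refers to the limit $Z,\eta\to\infty$ with $\eps$ and $K$ fixed, and is uniform in $n\leq Z\ell^{1/2}$. Let $y_i=\ell z_i$ and
\[
\rho_i=(r_i^2+a^2)^{1/2},\qquad t_i=\frac2\ell\ln_+\frac R{\rho_i}\in[0,1].
\]
We shall see that particle $i$ couples to the nucleus with strength at most $t_i$, and to particle $j$ with strength at least $\min\{t_i,t_j\}$.

\medskip\noindent\emph{Step 1: the attraction.}
By Lemma \ref{sing} we may replace $1/|\x_i|$ by $v_i=(\rho_i^2+z_i^2)^{-1/2}$. The cost is $\eps\sum_iH_\A^{(i)}+\ell^2o(Z)$. We then use $H_\A\geq p^2$.

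The function $(v_i-1/R)_+$ vanishes if $\rho_i\geq R$. Otherwise it is supported in $|z_i|\leq R$, and with $\xi=(1-\rho_i^2/R^2)^{1/2}$ its integral is
\[
2\ln(R/\rho_i)+2\ln(1+\xi)-2\xi\leq\ell t_i .
\]
Apply Lemma \ref{move} on $|y_i|\leq h$, with $\mu_2$ a point mass at the origin. The result is
\begin{equation}\label{attr}
\ell^{-2}v_i\leq\frac{t_i}{1-\eps}\,\delta(y_i)-2\eps\,\partial_{y_i}^2+\frac1{h\ell}.
\end{equation}
The last term contributes $o(Z)$ to the sum over $i$.

\medskip\noindent\emph{Step 2: the repulsion.}
Since $|x_i^\perp-x_j^\perp|\leq2\max\{\rho_i,\rho_j\}$ and $\arsinh\xi\geq\ln_+2\xi$,
\begin{equation}\label{mass}
\int_{|z_i-z_j|\leq R}\frac{dz_i}{|\x_i-\x_j|}\geq\ell\min\{t_i,t_j\}.
\end{equation}
Divide the $y$-axis into the intervals $I=[kh,(k+1)h)$, $k\in\mathbb Z$. Let $I^*$ be the union of $I$ and its two neighbours. Fix $i$ and all variables except $y_i$, and let $m_I(\tau)$ be the number of $j\neq i$ with $y_j\in I$ and $t_j>\tau$. On $I^*$ consider the measures
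\begin{align*}
d\mu_1&=\frac{1-\eps}{2Zh}\Big(\int_0^{t_i}\min\{m_I(\tau),4Zh\}\,d\tau\Big)\mathbf 1_I(y_i)\,dy_i,\\
d\mu_2&=\frac1{2Z\ell^2}\sum_{j\neq i,\ y_j\in I}\frac{dy_i}{|\x_i-\x_j|}.
\end{align*}
By (\ref{mass}), $\mu_2(I^*)\geq(2Z)^{-1}\int_0^{t_i}m_I(\tau)\,d\tau$. So Lemma \ref{move} applies. As $\mu_1(I^*)\leq2h$, the coefficient of the kinetic energy on $I^*$ is at most $6\eps^3$. Every point lies in three of the $I^*$, and $18\eps^3\leq\eps$.

Let $n_I(\tau)$ be the number of all $j$ with $y_j\in I$ and $t_j>\tau$. If $y_i\in I$ and $\tau<t_i$, then $m_I(\tau)=n_I(\tau)-1$. Summing over $I$ and $i$ we get
\begin{equation}\label{rep}
\frac1{Z\ell^2}\sum_{i<j}\frac1{|\x_i-\x_j|}\geq\frac{1-\eps}{2Zh}\int_0^1\sum_In_I\min\{n_I-1,4Zh\}\,d\tau+\eps\sum_i\partial_{y_i}^2 .
\end{equation}

\medskip\noindent\emph{Step 3: the one-particle operator.}
A fraction $1-4\eps$ of the kinetic energy is left. For $\beta>0$ the operator
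\[
-\partial_y^2-\frac2\beta\,\delta(y)+\frac2{(|y|+\beta)^2}
\]
annihilates the positive function $1/(|y|+\beta)$, and so it is non-negative. Take $\beta=2(1-4\eps)(1-\eps)$, and put $\sigma_I=(1+C_0\eps)Z\int_I\rhs$ with a sufficiently large universal constant $C_0$. Since $t_i\leq1$,
\[
-(1-4\eps)\partial_{y_i}^2-\frac{t_i}{1-\eps}\,\delta(y_i)\geq-\frac{2t_i(1-4\eps)}{(|y_i|+\beta)^2}\geq-\frac{1-\eps}{Zh}\,t_i\sum_I\sigma_I\mathbf 1_I(y_i).
\]
Moreover $\sum_it_i\mathbf 1_I(y_i)=\int_0^1n_I\,d\tau$. Combining this with (\ref{attr}) and (\ref{rep}) gives
\begin{equation}\label{class}
\ell^{-2}H_n\geq\frac{1-\eps}{Zh}\int_0^1\sum_I\Big(F_I-\tfrac12\sigma_I^2-\sigma_I\Big)d\tau-o(Z),
\end{equation}
where
\[
F_I=\tfrac12n_I\min\{n_I-1,4Zh\}-n_I\sigma_I+\tfrac12\sigma_I^2+\sigma_I .
\]

\medskip\noindent\emph{Step 4: completing the square.}
For small $\eps$ we have $\sigma_I\leq Zh$, because $\rhs\leq\frac12$. If $n_I-1\geq4Zh$, then $F_I\geq Zh\,n_I\geq Zh|n_I-\sigma_I|$. Otherwise
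\[
2F_I=(n_I-\sigma_I)^2-n_I+2\sigma_I=(n_I-1-\sigma_I)^2+n_I-1,
\]
which is non-negative for every integer $n_I\geq0$. In both cases $F_I\geq0$, and for $0<\vartheta\leq1$
\[
F_I\geq\vartheta Zh|n_I-\sigma_I|-\tfrac12(\vartheta Zh)^2-2Zh-\tfrac12 .
\]
We use the last bound for the $2K/h$ intervals in $[-K,K)$, and $F_I\geq0$ for the others. Also,
\[
\sum_I\frac{\sigma_I^2}{2Zh}\leq(1+C_0\eps)^2\frac Z6,\qquad
\sum_I\frac{\sigma_I}{Zh}\leq\frac Ch,\qquad
\sum_{I\subset[-K,K)}\sigma_I=(1+C_0\eps)\lambda_KZ .
\]
With $\nu(\tau)=\sum_{I\subset[-K,K)}n_I(\tau)$, inequality (\ref{class}) becomes
\begin{equation}\label{almost}
\ell^{-2}H_n\geq-\frac Z6+\frac\vartheta2\int_0^1|\nu(\tau)-\lambda_KZ|\,d\tau-(C\eps+K\vartheta^2)Z-o(Z).
\end{equation}

Finally, $t_i$ is a non-increasing function of $r_i$, and its value at $r_i=\eta^{-s}$ tends to $2s$ as $\eta\to\infty$. For large $\eta$ it follows that $\nu(\tau)\geq\nu_{K,s}$ when $\tau\leq s$, and $\nu(\tau)\leq\nu_{K,s}$ when $\tau\geq s+\frac12$. So the integral in (\ref{almost}) is at least $c_s|\nu_{K,s}-\lambda_KZ|$, with $c_s=\min\{s,\frac12-s\}$. Put $\theta=c_s\vartheta/2$. Choose $\vartheta$ so that $K\vartheta^2\leq\theta\zeta/3$, and then $\eps$ so that $C\eps\leq\theta\zeta/3$. This proves (b). \qed

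\section{Proof of Theorems \ref{T1}--\ref{T3}}\label{s4}

We return to the ground state $\Psi$ of Section \ref{s2}. By Proposition \ref{first}, inequality (\ref{stab}) applies with $n=N-1$ and with $n=N$. We first show that almost all particles stay in the thin tube
\[
\mathcal T_M=\{r\leq2r_0,\ |z|\leq2M\}.
\]

\begin{lem}[Screening]\label{tube}
For all sufficiently large $Z$ and $\eta$ and all $M\geq1$, the probability that $\x_N\notin\mathcal T_M$ is at most $C/M+CM\eta^{\gamma-1/5}$.
\end{lem}

\begin{proof}
Write $\x$ for $\x_N$. Let $\rho=\max\{r,r_0\}$, $v=(\rho^2+z^2)^{-1/2}$ and $J=[-600/\ell,600/\ell]$. Let $\bar v$ equal $v$ for $z\notin J$, and the mean of $v$ over $J$ for $z\in J$. For large $\eta$,
\begin{equation}\label{vbar}
\int_Jv\,dz\leq2\gamma\ell,\qquad\frac1{1+|\x|}\leq\bar v\leq\ell^2 .
\end{equation}

We use (\ref{stab}) for the first $N-1$ particles, with $K=6$, $s=\frac14$ and $\zeta=\frac1{20}$. Write $\nu$ for their count $\nu_{6,1/4}$, and note that $\lambda_6=\frac32$. For large $Z$ we have $\bar v\leq\theta\ell^2Z$. Hence, for each fixed $\x$,
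\begin{equation}\label{penalty}
H_{N-1}-E_N\geq\frac{\bar v}{\theta\ell^2Z}\,(H_{N-1}-E_{N-1})\geq\bar v\Big(\Big|\frac\nu Z-\frac32\Big|-\frac1{10}\Big).
\end{equation}
So if the core has too few particles to repel the last one, its excess energy makes up the difference.

Now fix $\x_1,\dots,\x_{N-1}$ and $x^\perp$, and consider the potential
\[
W=\frac1Z\sum_{j<N}\frac1{|\x-\x_j|}+\Big|\frac\nu Z-\frac32\Big|\,\bar v
\]
as a function of $z$. A particle $\x_j$ counted by $\nu$ satisfies $|x^\perp-x_j^\perp|\leq1.01\rho$ and $|z_j|\leq6/\ell$. For $z\notin J$ this gives $|\x-\x_j|^{-1}\geq v/1.01$. Since $v$ decreases in $|z|$, it also gives
\[
\int_J\frac{dz}{|\x-\x_j|}\geq\frac1{1.01}\int_{0.99J}v\,dz\geq0.98\int_Jv\,dz .
\]
Thus $W\geq1.47v$ outside $J$, and $\int_JW\geq1.47\int_Jv$.

Apply Lemma \ref{move} on $J$ with $d\mu_1=(1.1v+0.2\bar v)dz$, $d\mu_2=Wdz$ and $\eps=0.1$. By (\ref{vbar}) the coefficient of the kinetic energy is at most $10\cdot(1200/\ell)\cdot2.6\gamma\ell<1$. Therefore
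\begin{equation}\label{fibre}
p^2+W\geq1.1v+0.2\bar v .
\end{equation}
If $r\geq r_0$ or $|z|\geq1$, then $1/|\x|\leq1.1v$. On functions supported in that region, (\ref{vbar})--(\ref{fibre}) give
\begin{equation}\label{pos}
H_{N-1}-E_N+p^2+U\geq\frac1{10(1+|\x|)} .
\end{equation}

For $T\geq M$ put
\[
g^2=\chi^2\min\{M+|\x|,T\},\qquad
\chi=\min\big\{1,\max\{0,\ r/r_0-1,\ |z|/M-1\}\big\}.
\]
Then $g$ is supported in the region where (\ref{pos}) holds, and $\chi=1$ outside $\mathcal T_M$. Moreover $|\partial_zg|^2\leq C/M$ and $|\nabla^\perp g^2|\leq CM/r_0$. We have
\[
\re\langle pg^2\Psi|p\Psi\rangle=\|pg\Psi\|^2-\|(\partial_zg)\Psi\|^2 .
\]
So (\ref{lieb}) with the weight $g^2$, together with (\ref{pos}), yields
\[
\Big\langle\frac{g^2}{1+|\x|}\Big\rangle\leq\frac CM+CM\eta^{\gamma-1/5}.
\]
Letting $T\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $M\geq1$, $0<\delta<1$, a positive integer $K$ and $\zeta>0$. Let $Z$ and $\eta$ be large, depending on these parameters. We count the particles in three regions.

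Outside $\mathcal T_M$ there are on average at most $CN/M$ particles, by Lemma \ref{tube}.

The part of $\mathcal T_M$ with $|z|\leq K/\ell$ lies in the cylinder counted by $\nu_{K,\gamma/2}$. The expectation of (\ref{stab}) in $\Psi$, with $n=N$, gives
\[
\langle\nu_{K,\gamma/2}\rangle\leq(2+2\zeta)Z .
\]

For the rest of $\mathcal T_M$, put $s_k=(1+\delta)^kK/\ell$. We cover it by the cells
\[
\{r\leq2r_0,\ s_k<\pm z\leq s_{k+1}\},\qquad k\geq0,\quad s_k\leq2M .
\]
These have $h=\delta s_k$ and $d=4r_0$. On them the weight (\ref{weight}) satisfies $\varphi\geq s_k^2/(3M)$, so $h^2\leq3M\delta^2\varphi$. For large $\eta$ we have $\ln(1+h/d)\geq\gamma\ell/2$, and hence
\[
\kappa(\cell)\leq1+\frac{2Z}{\gamma\delta K(1+\delta)^k}.
\]
The number of cells with $\omega h^2<1$ is at most $C_{M,\delta}\Lambda$, where $C_{M,\delta}$ depends only on $M$ and $\delta$. By Lemma \ref{cells}, this region contains on average at most $CM\delta^2N+C_{M,\delta}\Lambda+CZ/(\delta^2K)$ particles.

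Adding the three contributions gives
\[
\Big(1-\frac CM-CM\delta^2\Big)N\leq\Big(2+2\zeta+\frac C{\delta^2K}\Big)Z+C_{M,\delta}\Lambda .
\]
Given $\eps$, choose $M$ large, then $\delta$ small, then $K$ large and $\zeta$ small. We obtain $N\leq(2+\eps)Z+C_\eps\Lambda$, provided that $Z$ and $\eta$ exceed a constant depending on $\eps$. If $Z$ is below that constant, Proposition \ref{first} gives $N\leq C_\eps\Lambda$. This proves (\ref{main}). The last statement follows from $\Lambda\leq3\ln\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Use Theorem \ref{T2} with $\eps=1$ when $\eta$ is large, and (\ref{old}) otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Theorem \ref{T2} gives $\limsup N_c/Z\leq2$. The matching lower bound is due to \cite{LSY} for fermions. For either statistics it also follows from Proposition \ref{core}. Let $n=\lfloor(2-\eps)Z\rfloor$ with $0<\eps<1$. Take $\zeta=\eps/4$, $s=\frac14$, and $K$ with $\lambda_K\geq2-\eps/2$. Since $\nu_{K,s}\leq n$, we get
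\[
E_n\geq-\tfrac16Z\ell^2+\tfrac14\theta\eps Z\ell^2>E_{\lfloor2Z\rfloor}
\]
for large $Z$ and $\eta$. Hence $N_c\geq\widetilde N_c>n$.
\end{proof}

\section{Application to the high field limit}\label{s5}

Baumgartner, Solovej and Yngvason \cite[Theorem 1.1]{BSY} proved that, for fixed $Z$ and $N$, the quotient $E(N,Z,B)/(\ln B)^2$ converges as $B\to\infty$. The limit is the ground state energy $e(Z,N)$ of the bosonic Hamiltonian
\begin{equation}\label{delta}
\sum_{i=1}^N\big(-\partial_{z_i}^2-Z\delta(z_i)\big)+\sum_{i<j}\delta(z_i-z_j)
\end{equation}
on the line. Suppose that $\Delta_0=e(Z,N-1)-e(Z,N)>0$. Then $E(N,Z,B)$ is an eigenvalue for large $B$, and $\Delta/\ln^2\eta\to\Delta_0$. Letting $B\to\infty$ in (\ref{main}) gives, for all $Z\geq1$,
\[
N\leq(2+\eps)Z+C_\eps\ln\big(2+Z^2/\Delta_0\big).
\]
Beyond $(2+\eps)Z$, the binding energies of (\ref{delta}) therefore decay at least exponentially in $N$.

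\begin{rem}
The term $\Lambda$ comes from the $1$ in the capacity $\kappa(\cell)$. Our argument cannot exclude a bounded number of particles at each dyadic distance between $1/\ell$ and $1$ from the nucleus. Any bound on $N_c$ that is uniform in $B$ would show that (\ref{delta}) binds only finitely many particles. This question is left open in \cite{BD}, and we know of no answer to it.
\end{rem}

\end{document}
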